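\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\xave}{x_{\mathrm{ave}}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\rs}{^{\circ}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Distributed averaging via lifted Markov chains of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov chain on copies of the nodes of a network yields a linear iterative
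algorithm for averaging. Its mixing time governs the number of iterations, and its
size governs the cost of each. Jung, Shah and Shin showed that a graph with $n$ nodes,
diameter $D$ and doubling dimension $\rho$ has a \emph{pseudo-lifted} chain with mixing
time $O(D)$ and size $O(Dn^{1-1/(1+\rho)})$. Our main result is that mixing time $O(D)$
is possible with size $5n$ on every connected graph. Both orders are optimal.
The chain uses three copies of each node, and we prove that two do not suffice.
For the uniform distribution we give a second irreducible chain of linear size that is
\emph{exactly} stationary after $8D$ steps from every starting state.
Finally, we treat liftings in the strict sense of Chen, Lov\'asz and Pak. Every lazy
chain of size $m$ and conductance $\Phi$ has a lifting with $O(\log n)$ copies of each
node and size $O(m+n\log n)$ whose mixing time is $1/\Phi$ up to logarithmic factors.
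The previous bound on the size was $m/\Phi$ up to logarithmic factors.
\end{abstract}

\section{Introduction}

Many tasks in sensor networks, peer-to-peer systems and vehicle formations reduce to
averaging numbers that are held by different nodes. The nodes have little memory and
talk only to their neighbors. An averaging algorithm should therefore finish in few
rounds and do little work in each round. This paper is about achieving both at once.

Let $G=(V,E)$ be a connected graph with $n\ge2$ nodes and diameter $D$. Node $v$ holds
$x_v\ge 0$, and every node wants $\xave=\frac1n\sum_v x_v$. The classical method, which
goes back to Tsitsiklis \cite{T84}, repeatedly multiplies the vector of values by the
transition matrix of a random walk on $G$ with uniform stationary distribution. The
\emph{$\ep$-computation time} $T_\ep$ of such a method is the number of iterations
after which, for every input, all estimates are within $\ep\xave$ of $\xave$. It is
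controlled by the mixing of the walk. The work per iteration is the \emph{size} of the
walk, that is, the number of non-zero entries of its transition matrix.

The usual Metropolis-Hastings walk is slow on graphs with geometry: on a ring or a grid
it needs $\Omega(D^2)$ steps to mix. One can do better by letting each node simulate
several states of a larger, non-reversible walk. Jung, Shah and Shin \cite{JSS} reached
mixing time $O(D)$ in this way, but their bounds on the size are superlinear even on
the ring. This leads to our question: \emph{does every graph carry such a walk with
mixing time $O(D)$ and size $O(n)$, and how many states per node does it need?}
We show that every graph does, and that the number of states is three.

\subsection{Related work}

Diaconis, Holmes and Neal \cite{DHN} accelerated the walk on a path by giving each node
two copies, one for each direction of travel. Chen, Lov\'asz and Pak \cite{CLP}
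formalized this as \emph{lifting}. They showed that the best mixing time of a lifting
of $P$ is $1/\Phi(P)$ up to a logarithmic factor, where $\Phi(P)$ is the conductance.
Their lifting contains separate paths for all pairs of nodes.

Since $1/\Phi(P)$ can be far larger than $D$, Jung, Shah and Shin \cite{JSS} introduced
\emph{pseudo-lifting}, in which the target distribution is read from one designated
copy of each node. Theirs is the work closest to ours. They obtained mixing time $O(D)$
with size $O(|E|+nD)$ in general, and with size $O(Dn^{1-1/(1+\rho)})$ for doubling
dimension $\rho$. For liftings of a walk with nearly uniform stationary distribution,
they replaced the pairs of \cite{CLP} by the edges of an expander and obtained size
$O^*(|E|/\Phi(P))$.\footnote{$O^*$ hides powers of $\log n$. All logarithms are natural.}
We know of no later improvement of these size bounds for general graphs.

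Small fast liftings are known for special networks. For example, Li, Zhang and Dai
\cite{LZD} build them for grids and random geometric graphs from the positions of the
nodes. On general graphs, Apers, Ticozzi and Sarlette \cite{ATS} mix in $D+1$ steps with
$O(Dn^2)$ states, provided that the designer chooses the starting copy of each node.
A reducible version of their chain mixes exactly. Olesker-Taylor and Zanetti \cite{OZ}
use no copies. They obtain a reversible walk whose stationary distribution is
$\delta$-close to uniform and whose mixing time is $O(\delta^{-1}D^2\log n)$. Exact
convergence in $O(D)$ steps is also known when the matrix may change with time
\cite{HJOV,OZ}. In this paper the matrix is fixed and irreducible, and mixing is
measured from the worst starting state.

\subsection{Our contributions}

Every pseudo-lifting has size at least $n$ and mixing time at least $D/2$ (see Section
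\ref{sec:prelim}, which also defines the mixing times $\cH$ and $\tau(\ep)$). Our first
result meets both bounds up to constants, with no assumption on the graph. It is proved
in Section \ref{sec:three}.

\begin{theorem}\label{thm:main}
\textup{(a)} Every random walk on a connected graph with $n$ nodes and diameter $D$ has
an explicit pseudo-lifting with three copies of each node and size at most $5n$, such that
\[
\cH\le 10(D+1)\qquad\text{and}\qquad\tau(\ep)=O\big(D\log\tfrac1\ep\big).
\]
\textup{(b)} There are graphs of bounded doubling dimension and arbitrarily large
diameter on which, for the uniform distribution, every pseudo-lifting with at most two
copies of each node has $\cH=\Omega(D^2)$.
\end{theorem}

On the ring, the size bound of \cite[Theorem 1]{JSS} is $O(n^{3/2})$, and on the
$d$-dimensional grid it is $O(n^{1+1/(d(d+1))})$. Both become $5n$. The construction
merges the paths of the virtual star of \cite{JSS} along a breadth-first tree. It keeps
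one copy for each direction, as in \cite{DHN}, and weights tree edges by the masses of
subtrees, as the reversible walk of \cite{OZ} does.

For averaging, \cite[Theorem 2]{JSS} gives $T_\ep=O^*(D\log\frac1\ep)$. We remove the
logarithms and the dependence on $\ep$, and still keep the size linear. Below, the
\emph{weight} of a pseudo-lifting is the total stationary mass of the designated copies.
It is $1/2$ by default, and the definition in \cite{JSS} allows any constant.

\begin{theorem}\label{thm:exact}
On every connected graph, a walk with uniform stationary distribution has an explicit
irreducible pseudo-lifting $\hP$ of weight $1/30$ and size at most $26n$ such that
\[
\hP^{\,8D}=\bone\hpi^T,
\]
where $\hpi$ is its stationary distribution. The associated linear iterative algorithm
uses $O(n)$ operations per iteration, and from iteration $8D$ on every node has the
exact average.
\end{theorem}

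The proof is in Sections \ref{sec:exact} and \ref{sec:avg}. We also show that the
theorem would be false with weight $1/2$.

Some applications need a true lifting, which preserves the stationary distribution and
the flow on every edge. Write $|P|$ for the size of $P$ and $\pi_0$ for its smallest
stationary probability. Any lifting has size at least $|P|$, and it has mixing time
$\Omega(1/\Phi(P))$ by \cite{CLP}. In Section \ref{sec:lift} we come within logarithms
of both bounds. As in \cite{JSS}, the walk is taken to be lazy.

\begin{theorem}\label{thm:lift}
Every random walk $P\ge I/2$ on $n$ nodes, reversible or not, has a lifting with
$O(\log n)$ copies of each node and size $O(|P|+n\log n)$, such that $\cH=O(t_*)$ and
$\tau(\ep)=O(t_*\log\frac1\ep)$, where
\[
t_*=\frac{\log^2 n\,\log^2(1/\pi_0)}{\Phi(P)}.
\]
\end{theorem}

Compared with \cite[Theorem 3]{JSS}, the factor $1/\Phi(P)$ has disappeared from the
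size, and the stationary distribution is arbitrary. There are two costs. For nearly
uniform distributions our mixing bound is $O(\log^4n/\Phi(P))$, whereas the precise
bound of \cite{JSS} is $O(\log^2n/\Phi(P))$. Also, our construction searches for sparse
cuts, and we do not claim that it runs in polynomial time. The main tool is a weighted
form of the cut-matching game of Khandekar, Rao and Vazirani \cite{KRV}, played with
the strategy of Khandekar, Khot, Orecchia and Vishnoi \cite{KKOV}.

\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Key notions and definitions}

All walks are finite and irreducible. A walk on $G$ moves along an edge or stays where
it is. A walk $P$ with stationary distribution $\pi$ has \emph{ergodic flows}
$Q(u,v)=\pi_uP(u,v)$ and \emph{reversal} $P^*(u,v)=Q(v,u)/\pi_u$. Conversely, we may
specify a walk by non-negative flows of total $1$ such that inflow equals outflow at
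each state. This common value is then the stationary probability of the state. A vector
or matrix evaluated on sets means the sum of the corresponding entries. The conductance is
\[
\Phi(P)=\min_{\emptyset\ne S\subsetneq V}\frac{Q(S,S^c)}{\pi(S)\pi(S^c)}.
\]

\begin{definition}[Mixing times]
For a state $x$, let $\cH(x)$ be the infimum of the mean lengths of randomized stopping
rules that start at $x$ and stop with distribution $\pi$. The mixing time is
$\cH=\max_x\cH(x)$. For $0<\ep\le1/2$, the $\ep$-mixing time is
$\tau(\ep)=\min\{t:\max_x\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}\le\ep\}$.
\end{definition}

The mixing time used in \cite{CLP,JSS} is $\cH$. It does not control $\tau(\ep)$ for
non-reversible walks in general: on a lazy directed cycle they have orders $n$ and $n^2$.
We therefore bound both directly.

\subsection{Lifting and pseudo-lifting}

Let $\hP$ be a walk, with stationary distribution $\hpi$ and flows $\hQ$, each of whose
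states is a \emph{copy} of a node of $G$. We require that each transition joins copies
of equal or adjacent nodes. Write $[v]$ for the set of copies of $v$.

\begin{definition}[Lifting \cite{CLP}]
$\hP$ is a lifting of $P$ if $\hQ([u],[v])=Q(u,v)$ for all $u,v\in V$. In particular,
$\hpi([v])=\pi_v$.
\end{definition}

\begin{definition}[Pseudo-lifting \cite{JSS}]
$\hP$ is a pseudo-lifting of $P$ of weight $\theta$ if each node $v$ has a designated
copy $\bar v\in[v]$ with $\hpi(\bar v)=\theta\pi_v$. Unless stated otherwise, $\theta=1/2$.
\end{definition}

The second definition involves $P$ only through $G$ and $\pi$. A pseudo-lifting has at
least $n$ states, so its size is at least $n$. If $x,x'$ are copies of two nodes at
distance $D$, the numbers of steps needed to reach any given state from $x$ and from
$x'$ add up to at least $D$. Hence $\cH(x)+\cH(x')\ge D$, and $\cH\ge D/2$.

\subsection{A technique for bounding mixing times}

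The next lemma combines Doeblin's condition with a first-entrance, last-exit
decomposition. It lets us check mixing on a convenient set of states only.

\begin{lemma}\label{lem:set}
Let $P$ be a walk, $R$ a set of states, $s,t$ positive integers and $c>0$. Suppose that
\begin{itemize}
\item[(i)] from every state, each of $P$ and $P^*$ visits $R$ at some time in $[0,s]$
with probability at least $1/2$;
\item[(ii)] $P^j(u,v)\ge c\pi_v$ for all $u,v\in R$ and $t\le j\le t+2s$.
\end{itemize}
Then, with $N=t+2s$, we have $\cH\le4N/c$ and
$\tau(\ep)\le N\lceil\frac4c\log\frac1\ep\rceil$.
\end{lemma}

\begin{proof}
Let $e_i(x,u)$ be the probability that $P$, started at $x$, first visits $R$ at time $i$
and at state $u$. Define $e^*_i$ in the same way for $P^*$. By reversing paths, the
probability that $P$ goes from $v\in R$ to $y$ in $j$ steps and avoids $R$ at times
$1,\dots,j$ is $\pi_ye^*_j(y,v)/\pi_v$. Splitting at the first and last visits to $R$ gives
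\[
P^N(x,y)\ge\sum_{i,j=0}^s\ \sum_{u,v\in R}e_i(x,u)\,P^{N-i-j}(u,v)\,
\frac{\pi_y}{\pi_v}\,e^*_j(y,v)\ge\frac c4\,\pi_y .
\]
So each block of $N$ steps contracts the total variation distance by a factor $1-c/4$,
which bounds $\tau(\ep)$. For $\cH$, stop after a block that led from $x$ to $y$ with
probability $c\pi_y/(4P^N(x,y))$. Each block then ends the walk with probability $c/4$,
and the stopping state has distribution $\pi$.
\end{proof}

\section{Pseudo-Lifting: three copies}\label{sec:three}

The pseudo-liftings of \cite{JSS} send the walker to a root and back along private paths.
But a walker heading for the root does not need to remember where it started, and a
walker leaving the root can choose its destination one edge at a time. It only has to
know whether it is going up, going down, or resting.

\subsection{Construction}\label{sec:three-con}

Fix a breadth-first spanning tree with root $r$. Let $p(v)$ be the parent of $v\ne r$,
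and let $w_v$ be the $\pi$-mass of the subtree rooted at $v$. Put
\[
L=D+1,\qquad a=\frac1{4L},\qquad\eta=\frac12-2a\sum_vw_v .
\]
Since $\sum_vw_v=\sum_v\pi_v(1+\operatorname{depth}v)\le L$, we have $\eta\ge0$. Each
node $v$ has three copies $v\up,v\dn,v\rs$. We call $v\rs$ a \emph{resting} state.
The flows are
\begin{align*}
\hQ(p(v)\dn,v\dn)=\hQ(v\up,p(v)\up)&=aw_v &&(v\ne r),\\
\hQ(v\dn,v\rs)=\hQ(v\rs,v\up)&=a\pi_v &&(v\in V),\\
\hQ(v\rs,v\rs)&=(\tfrac12-a)\pi_v &&(v\in V),
\end{align*}
together with $\hQ(r\up,r\dn)=a$ and $\hQ(r\up,r\up)=\eta$. They are balanced because
$w_r=1$ and $w_v=\pi_v+\sum_{u:p(u)=v}w_u$. The stationary probabilities are
\[
\hpi(v\rs)=\tfrac12\pi_v,\qquad\hpi(v\dn)=aw_v,\qquad
\hpi(v\up)=aw_v\ \ (v\ne r),\qquad\hpi(r\up)=a+\eta,
\]
and they sum to $1$. Every state communicates with $r\dn$. Thus $\hP$ is a pseudo-lifting
with designated copies $\bar v=v\rs$.

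\subsection{Mixing time and size: Proof of Theorem \ref{thm:main}(a)}

We listed $2(n-1)+3n+2=5n$ flows, which gives the size. It remains to prove the following.

\begin{lemma}\label{lem:three}
The walk $\hP$ has $\cH\le10L$ and $\tau(\ep)=O(L\log\frac1\ep)$.
\end{lemma}

\begin{proof}
Let $o=r\dn$. Call the part of the walk between two visits to $o$ a \emph{cycle}. Its
mean length is $1/\hpi(o)=4L$. In a cycle the walker descends to a node $v$ with
distribution $\pi$, rests at $v\rs$, climbs to $r\up$, and waits there. The resting time
is geometric on $\{1,2,\dots\}$ with mean $2L$, and is independent of the remainder of
the cycle. The waiting time at $r\up$ is geometric with mean $\hpi(r\up)/a\le2L$. The
descent and the climb take at most $L$ steps each. So the mean time to hit $o$ from any
state is at most $6L$. The same holds for $\hP^*$, which runs through these phases in
the opposite order.

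To bound $\cH$, walk to $o$, draw $U$ uniformly from $[0,1)$, and follow one cycle while
accumulating these charges:
\begin{itemize}
\item[$\circ$] $a$ at each state $v\dn$ (including $o$) and at each state $v\up$ with $v\ne r$;
\item[$\circ$] $1/2$ on arrival at a resting state;
\item[$\circ$] on arrival at $r\up$, the amount that brings the total to $1$.
\end{itemize}
The last charge is non-negative since $(2D+1)a+1/2\le1$. Stop as soon as the total
exceeds $U$. The probability of stopping at a state is its expected charge. A cycle
visits each of $v\dn$ and $v\up$ with probability $w_v$, and it visits $v\rs$ with
probability $\pi_v$. So the stopping distribution agrees with $\hpi$ outside $r\up$, and
hence also at $r\up$. The mean length of the rule is at most $6L+4L$.

To bound $\tau(\ep)$, apply Lemma \ref{lem:set} with $R=\{o\}$, $s=12L$ and $t=4L$.
Condition (i) follows from Markov's inequality. The length of a cycle without its resting
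time has mean $2L$, so it is less than $4L$ with probability at least $1/2$. In that case,
for each $j\in[4L,28L]$, one value of the resting time in $[1,28L]$ makes the cycle last
exactly $j$ steps. Therefore
\[
\hP^j(o,o)\ge\frac12\cdot\frac1{2L}\Big(1-\frac1{2L}\Big)^{28L}\ge4^{-14}\,\hpi(o),
\]
which is condition (ii).
\end{proof}

\subsection{Two copies are too few: Proof of Theorem \ref{thm:main}(b)}

For $\ell\ge2$, take two grids $A$ and $B$, each $\ell\times\ell\times\ell$, and a path
$p_0,\dots,p_\ell$. Join $p_0$ to a corner of $A$ and $p_\ell$ to a corner of $B$. Then
$D\le7\ell$ and $2\ell^3\le n\le3\ell^3$. The doubling dimension is bounded, since the
graph is covered by three isometric subgraphs of bounded doubling dimension.

Consider a pseudo-lifting for the uniform distribution with at most two copies of each
node. The designated copies of the path nodes form a set $Z$ with
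$\hpi(Z)=(\ell+1)/(2n)\le1/\ell^2$. Let $s_i$ be the other copy of $p_i$, if there is one.
Since $Z$ is so light, traffic in both directions must share the states $s_i$, and we
show that this makes it diffusive. Say that a \emph{crossing} starts at a given time if
the walk is then at $s_0$, and afterwards stays in $\{s_1,\dots,s_\ell\}$ until it reaches
$s_\ell$. Let $F$ be the probability of this event in stationarity.

\begin{lemma}\label{lem:cross}
$F\le2/\ell^2$.
\end{lemma}

\begin{proof}
We may assume that $F\ge1/\ell^2$, so that all the $s_i$ exist. For $0\le i<\ell$ put
$a_i=\hQ(s_i,s_{i+1})$ and $a'_i=\hQ(s_{i+1},s_i)$. Each crossing contains a step from
$s_i$ to $s_{i+1}$, and different crossings share no step. Comparing long-run frequencies
gives $a_i\ge F$. The edge $p_ip_{i+1}$ is a bridge, so the total flows across it in the
two directions are equal. The designated copies of its ends have total mass $1/n$. Hence
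\begin{equation}\label{eq:sym}
a'_i\ge a_i-\frac1n\ge\Big(1-\frac1{2\ell}\Big)a_i .
\end{equation}
Let $h_0=0$. For $i\ge1$ let $h_i$ be the probability of reaching $s_\ell$ from $s_i$
without leaving $\{s_1,\dots,s_\ell\}$. Then $h_\ell=1$ and $F=a_0h_1$. For $0<i<\ell$,
\[
a_ih_{i+1}+a'_{i-1}h_{i-1}=\big(\hpi(s_i)-\hQ(s_i,s_i)\big)h_i\ge(a_i+a'_{i-1})h_i ,
\]
that is, $a_i(h_{i+1}-h_i)\ge a'_{i-1}(h_i-h_{i-1})$. By \eqref{eq:sym} and induction,
$a_i(h_{i+1}-h_i)\ge(1-\frac1{2\ell})^iF\ge F/2$. Since $\sum_ia_i\le1$, the
Cauchy-Schwarz inequality gives
\[
1=\sum_{i=0}^{\ell-1}(h_{i+1}-h_i)\ge\frac F2\sum_{i=0}^{\ell-1}\frac1{a_i}
\ge\frac{F\ell^2}2 .\qedhere
\]
\end{proof}

Let $\widehat A$ and $\widehat B$ be the sets of copies of nodes of $A$ and $B$. Each has
stationary mass at least $\ell^3/(2n)\ge1/6$. Let $\mu$ be the largest mean hitting time
of $\widehat A$. By first running a stopping rule to $\hpi$, we see that
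$\mu\le\cH+\frac56\mu$, so $\mu\le6\cH$. The same holds for $\widehat B$. Thus, with
probability at least $1/2$, the stationary walk visits $\widehat A$ and then $\widehat B$
by time $24\cH$. Such a trajectory visits $Z$ or contains a crossing. By Lemma
\ref{lem:cross} and a union bound,
\[
\frac12\le(24\cH+1)\big(\hpi(Z)+F\big)\le(24\cH+1)\frac3{\ell^2}.
\]
Hence $\cH=\Omega(\ell^2)=\Omega(D^2)$, and Theorem \ref{thm:main} is proved.

\section{Pseudo-Lifting: exact mixing}\label{sec:exact}

In this section $\pi$ is uniform. The walk of Section \ref{sec:three} never forgets its
starting state completely, because it may rest there for an arbitrarily long time. We now
replace resting by tours of a fixed length, and start the tours at times that depend only
on recent coin tosses. Chains that become stationary in finite time have been studied in
general, for instance by Glynn and Iglehart \cite{GI}, and reading a sliding window of
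independent variables is a standard way to obtain a finite range of dependence. Our task
is to do this on $G$ with only $O(n)$ transitions.

\subsection{Construction}

A depth-first traversal of a spanning tree with root $r$, without its final return to
$r$, is a sequence of $2n-2$ nodes that contains every node. Cut it into
\[
k=\Big\lceil\frac{n-1}D\Big\rceil\le\frac{2n}D
\]
consecutive pieces with at most $2D$ terms each. Put $\ell=4D$. Extend each piece by
shortest paths from and to $r$, and pad it by repeating $r$. This gives \emph{tours}
$\gamma_i(1),\dots,\gamma_i(\ell)$ for $1\le i\le k$. They start and end at $r$,
consecutive terms are equal or adjacent, and together they cover $V$.

The states are the \emph{tour states} $(i,j)$, where $(i,j)$ is a copy of $\gamma_i(j)$,
and the \emph{clock states} $c_0,\dots,c_{\ell-1},c_\infty$, which are copies of $r$.
For each node, designate one tour state that is a copy of it. For a parameter
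$q\in(0,1)$, to be fixed below, the transitions are
\[
\begin{array}{lll}
c_a\to c_0&\text{with probability }q&(\text{all }a,\text{ including }\infty),\\
c_a\to c_{a+1}&\text{with probability }1-q&(0\le a\le\ell-2),\\
c_\infty\to c_\infty&\text{with probability }1-q,\\
c_{\ell-1}\to(i,1)&\text{with probability }(1-q)/k&(1\le i\le k),\\
(i,j)\to(i,j+1)&\text{with probability }1&(j<\ell),\\
(i,\ell)\to c_a&\text{with probability }q(1-q)^a&(0\le a\le\ell-1),\\
(i,\ell)\to c_\infty&\text{with probability }(1-q)^\ell.
\end{array}
\]

\subsection{Mixing time and size}

The number of transitions is $2k\ell+k+(2\ell+1)\le16n+2n+8n=26n$.

\begin{lemma}\label{lem:exact}
The walk $\hP$ is irreducible, $\hP^{2\ell}=\bone\hpi^T$, and every tour state has
stationary probability $q(1-q)^\ell/k$.
\end{lemma}

\begin{proof}
Take independent variables $\xi_t$ and $I_t$ for $t\in\mathbb Z$, where $\xi_t$ is $1$
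with probability $q$ and $0$ otherwise, and $I_t$ is uniform on $\{1,\dots,k\}$. Call
$s$ a \emph{launch} if
\[
\xi_{s-\ell}=1,\qquad\xi_{s-\ell+1}=\dots=\xi_s=0 .
\]
Two launches are more than $\ell$ apart. Define a stationary process $Y$ as follows. If
there is a launch $s\in(t-\ell,t]$, let $Y_t=(I_s,t-s+1)$. Otherwise let $Y_t=c_a$, where
$a$ is the least element of $\{0,\dots,\ell-1\}$ with $\xi_{t-a}=1$, and $a=\infty$ if
there is none. Every state occurs with positive probability, and each tour state has
probability $q(1-q)^\ell/k$. We check that $Y$ is a Markov chain with matrix $\hP$.
Condition on its history up to time $t$.
\begin{itemize}
\item[$\circ$] \emph{$Y_t$ is a clock state.} The pair $(\xi_{t+1},I_{t+1})$ is
independent of the history. Time $t+1$ is a launch exactly when $Y_t=c_{\ell-1}$ and
$\xi_{t+1}=0$. Otherwise there is no launch in $(t+1-\ell,t+1]$. This gives the first
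four rules.
\item[$\circ$] \emph{$Y_t=(i,j)$ with $j<\ell$.} Then $Y_{t+1}=(i,j+1)$.
\item[$\circ$] \emph{$Y_t=(i,\ell)$.} Let $s=t-\ell+1$. The value $Y_s=(i,1)$ forces
$Y_{s+1},\dots,Y_t$, so the conditioning involves only variables of index at most $s$.
Hence $\xi_{s+1},\dots,\xi_{s+\ell}$ are still independent with their original
distribution. There is no launch in $(s,s+\ell]$, so $Y_{t+1}=Y_{s+\ell}$ is the clock
state read from these $\ell$ variables. This gives the last two rules.
\end{itemize}
Finally, $Y_t$ is a function of the variables with index in $(t-2\ell,t]$. So $Y_0$ and
$Y_{2\ell}$ are independent. Every row of $\hP^{2\ell}$ is therefore the distribution of
$Y_0$, which is positive and stationary.
\end{proof}

Thus $\hP$ is a pseudo-lifting of weight $\theta(q)=nq(1-q)^\ell/k$. We have $\theta(0)=0$ and
\[
\theta\Big(\frac1{\ell+1}\Big)\ge\frac D2\cdot\frac1{e(4D+1)}\ge\frac1{10e}>\frac1{30}.
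\]
We fix $q$ so that $\theta(q)=1/30$. This constant has not been optimized, but it cannot
be raised to $1/2$, whatever the size.

\begin{claim}
There are arbitrarily large trees of diameter $4$ on which every pseudo-lifting of weight
$1/2$ for the uniform distribution satisfies $\hP^t\ne\bone\hpi^T$ for all $t<n/350$.
\end{claim}

\begin{proof}
Join a node $z$ to the centers of two stars with $b$ leaves each, so that $n=2b+3$.
Suppose that $\hP^t=\bone\hpi^T$. Then $\hP$ has eigenvalues $1,0,\dots,0$, and so it has
trace $1$. Let $T$ be the set of designated copies of leaves. The total flow into $T$ is
$\hpi(T)=b/n$. The only transitions inside $T$ are loops, and by the trace they carry at
most $1/(2n)$. The rest of the flow comes from states outside $T\cup[z]$, whose mass is
therefore at least $b/n-1/(2n)$. This leaves $\hpi([z])\le7/(2n)$. In stationarity, the
walk is at a designated leaf of the first star at time $0$ and at one of the second star
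at time $t$ with probability $(b/2n)^2\ge1/100$. It must visit $[z]$ in between, so
$7t/(2n)\ge1/100$.
\end{proof}

\section{Application: Back to Averaging}\label{sec:avg}

\subsection{Linear iterative algorithm: Proof of Theorem \ref{thm:exact}}

We use the algorithm of \cite{JSS}. Let $\hP$ be a pseudo-lifting of weight $\theta$ for
the uniform distribution.
\begin{itemize}
\item[1.] Node $v$ keeps a number $y_z$ for each copy $z\in[v]$. Initially
$y_{\bar v}(0)=x_v$, and its other numbers are $0$.
\item[2.] In each iteration the nodes compute $y(t+1)=\hP y(t)$. This needs only
communication between neighbors, and one multiplication and addition for each non-zero
entry of $\hP$.
\item[3.] The estimate of node $v$ is $y_{\bar v}(t)/\theta$.
\end{itemize}
Since $\hpi(\bar u)=\theta/n$, the error at $v$ is
\begin{equation}\label{eq:err}
\frac{y_{\bar v}(t)}\theta-\xave
=\frac1\theta\sum_{u\in V}\big(\hP^t(\bar v,\bar u)-\hpi(\bar u)\big)x_u .
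\end{equation}
For the walk of Section \ref{sec:exact}, Lemma \ref{lem:exact} shows that this is zero for
all $t\ge2\ell=8D$. Together with the size and weight computed there, this proves Theorem
\ref{thm:exact}.

For the walk of Section \ref{sec:three}, the absolute value of \eqref{eq:err} is at most
$2n\xave\|\hP^t(\bar v,\cdot)-\hpi\|_{\mathrm{TV}}$. Lemma \ref{lem:three} then gives
$T_\ep\le\tau(\ep/2n)=O(D\log\frac n\ep)$.

\subsection{Comparison with other algorithms}

For $\ep<1$, any algorithm of this form needs $D$ iterations: if only one input is
non-zero, a node at distance $D$ from it outputs $0$ before time $D$. Its size is at least
$n$. So Theorem \ref{thm:exact} is optimal in this class, up to constants, in each row of
Table \ref{tab}. On the $d$-dimensional grid it lowers the total cost from
$O^*(n^{1+\frac{d+2}{d(d+1)}}\log\frac1\ep)$ to $O(n^{1+\frac1d})$.

\begin{table}[ht]
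\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|}
\hline
&\cite{JSS}&Section \ref{sec:three}&Section \ref{sec:exact}&Lower bound\\
\hline\hline
Iterations&$O^*(D\log\frac1\ep)$&$O(D\log\frac n\ep)$&$8D$&$D$\\
\hline
Size&$O(Dn^{\frac\rho{\rho+1}})$&$5n$&$26n$&$n$\\
\hline
Total operations&$O^*(D^2n^{\frac\rho{\rho+1}}\log\frac1\ep)$&$O(nD\log\frac n\ep)$&$O(nD)$&$nD$\\
\hline
\end{tabular}
\caption{Averaging by pseudo-lifting. The bounds of \cite{JSS} are for doubling dimension
$\rho$. The others hold on every connected graph.}\label{tab}
\end{table}

The walk of Section \ref{sec:three} has the more even load. Each node stores three values
and sends one to each tree neighbor, whereas in Section \ref{sec:exact} the root may hold
a constant fraction of the states. Outside this class of algorithms, one can of course
average exactly in $2D$ rounds by summing along a tree and broadcasting. What Theorem
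\ref{thm:exact} adds is that one sparse irreducible stochastic matrix reaches its limit in
$O(D)$ steps from every initial vector.

\section{Lifting Using Single-Commodity Flows}\label{sec:lift}

The liftings of \cite{CLP,JSS} route many commodities, and each path has its own states
so that the walker remembers its destination. A single-commodity flow needs no such
memory and fits into one copy of the graph. We show that $O(\log n)$ such flows are enough.

\subsection{Preliminaries}

Let $P\ge I/2$ and $\Phi=\Phi(P)$. Laziness gives $\Phi\le1$. An \emph{arc} is a pair
$(u,v)$ with $u\ne v$ and $Q(u,v)>0$. Put
\[
W=2\Big\lceil\frac{9\log(1/\pi_0)}\Phi\Big\rceil .
\]

\subsubsection{Flows across a cut}

For $\emptyset\ne S\subsetneq V$, let $b_S(v)=\pi_v\pi(S^c)$ for $v\in S$ and
$b_S(v)=-\pi_v\pi(S)$ for $v\notin S$. Write $b_S^+$ and $b_S^-$ for its positive and
negative parts. An \emph{$S$-flow} is a non-negative function $f$ on arcs with
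$f(v,V)-f(V,v)=b_S(v)$ for all $v$. The next lemma combines ball growing, in the manner
of Leighton and Rao \cite{LR}, with an extreme point argument like the one in \cite{JSS}.

\begin{lemma}\label{lem:flow}
For every $S$ there is an $S$-flow $f_S\le WQ$ whose support has at most
$n+|P|/(2\log n)$ arcs, no directed cycle, and no directed path with more than $W$ arcs.
\end{lemma}

\begin{proof}
Give the arcs capacities $c=2Q/\Phi$. For every $B\subset V$,
\begin{equation}\label{eq:slack}
b_S(B)=\pi(B\cap S)-\pi(B)\pi(S)\le\pi(B)\pi(B^c),\qquad c(B,B^c)\ge2\pi(B)\pi(B^c).
\end{equation}
By the max-flow min-cut theorem there is an $S$-flow $g\le c$. Choose one that minimizes
$\sum_eg(e)$. Its support is acyclic. Its residual graph has an arc $u\to v$ of cost $1$
when $g(u,v)<c(u,v)$, and an arc $u\to v$ of cost $-1$ when $g(v,u)>0$. By minimality, no
closed walk in the residual graph has negative cost.

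We bound distances in the residual graph. By \eqref{eq:slack},
\[
\sum_{u\in B,\,v\notin B}\big(c(u,v)-g(u,v)+g(v,u)\big)=c(B,B^c)-b_S(B)\ge\pi(B)\pi(B^c).
\]
A term is non-zero only if $u\to v$ is a residual arc, and the terms that involve a given
node $x$ sum to at most $4\pi_x/\Phi$. So the heads of the residual arcs from $B$ to $B^c$
have mass at least $\Phi\pi(B)\pi(B^c)/4$, and so do their tails. Consequently, as long as
an out-ball or an in-ball has mass at most $1/2$, increasing its radius by one multiplies
its mass by at least $1+\Phi/8\ge e^{\Phi/9}$. Every such ball of radius $W/2$ thus has
mass more than $1/2$. So any node $u$ is joined to any node $v$ by a residual path with at
most $W$ arcs. A path with $j$ arcs from $u$ to $v$ in the support of $g$ gives a residual
path of cost $-j$ from $v$ to $u$. Hence $j\le W$.

It remains to thin the support. Let $\kappa=2\log n\ge1$, and consider the polytope of
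$S$-flows $f\le\kappa g$. Let $f_S$ be an extreme point that minimizes
$\sum_{e:g(e)>0}f(e)/g(e)$. The minimum is at most $|P|$, since $g$ is in the polytope. So
at most $|P|/\kappa$ arcs have $f_S(e)=\kappa g(e)>0$. The arcs with
$0<f_S(e)<\kappa g(e)$ contain no undirected cycle, since flow could be pushed both ways
around it. There are therefore fewer than $n$ of them. Finally, the support of $f_S$ lies
in that of $g$, and $f_S\le(4\log n)Q/\Phi\le WQ$ because $\pi_0\le1/n$.
\end{proof}

The flow $f_S$ defines a random motion. Let
$\varphi(v)=b_S^+(v)+f_S(V,v)=b_S^-(v)+f_S(v,V)$, which is positive. A particle at $v$
moves to $u$ with probability $f_S(v,u)/\varphi(v)$ and halts with probability
$b_S^-(v)/\varphi(v)$. It halts after at most $W$ moves. Start mass $b_S^+(x)$ at each $x$,
and let $M_S(x,y)$ be the mass that starts at $x$ and halts at $y$. By induction along a
topological order of the support, the mass passing through $v$ is $\varphi(v)$. So $M_S$ is
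supported on $S\times S^c$, and
\begin{equation}\label{eq:marg}
M_S(x,V)=\pi_x\pi(S^c)\quad(x\in S),\qquad M_S(V,y)=\pi_y\pi(S)\quad(y\notin S).
\end{equation}

\subsubsection{Expanders from cuts}

We have no control over $M_S$ beyond \eqref{eq:marg}. Nevertheless, a few of these
matrices add up to an expander.

\begin{lemma}\label{lem:exp}
There are sets $S_1,\dots,S_K$ with $1\le K\le16\log n+1$ such that, for all $g:V\to\R$,
\[
\sum_{k=1}^K\sum_{x,y}M_{S_k}(x,y)\big(g(x)-g(y)\big)^2\ge\frac{\Var_\pi g}{1000K}.
\]
\end{lemma}

\begin{proof}
Cheeger's inequality \cite{SJ} states that if the flows $Q'$ of a $\pi$-reversible walk
satisfy $Q'(B,B^c)\ge\phi\,\pi(B)$ whenever $\pi(B)\le1/2$, then
$\sum_{x,y}Q'(x,y)(g(x)-g(y))^2\ge\phi^2\Var_\pi g$. Take the sets from Claim
\ref{clm:game} below. Let $Q'=\frac1K\sum_k(M_{S_k}+M_{S_k}^T)$ off the diagonal. By
\eqref{eq:marg}, we can choose the diagonal so that the row sums are $\pi$. Then
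$\phi=3/(64K)$ is admissible, and the sum in the lemma is at least
$\frac K2\phi^2\Var_\pi g=\frac9{8192K}\Var_\pi g$.
\end{proof}

\subsection{Construction}

Take the sets of Lemma \ref{lem:exp} and their complements $S_{K+k}=S_k^c$. For
$1\le k\le2K$, write $b_k,f_k,M_k$ for $b_{S_k},f_{S_k},M_{S_k}$. Since $b_{S^c}=-b_S$, we
have $\sum_kb_k^+=\sum_kb_k^-$. Put
\[
\beta=\frac1{16W},\qquad\alpha=\frac\beta{2K}.
\]
Each node $v$ has a \emph{resting} copy $v\rs$, a copy $v^k$ in each \emph{layer}
$k=1,\dots,2K$, and a \emph{spare} copy $v'$. Define
\begin{align*}
\hQ(u^k,v^k)&=\alpha f_k(u,v),&
\hQ(v\rs,v')=\hQ(v',v\rs)&=\beta\pi_v,\\
\hQ(v\rs,v^k)&=\alpha b_k^+(v),&
\hQ(v\rs,v\rs)&=\tfrac14\pi_v-\beta\pi_v-\alpha\textstyle\sum_kb_k^+(v),\\
\hQ(v^k,v\rs)&=\alpha b_k^-(v).
\end{align*}
The spare copies carry whatever is left. That is, for all $u,v\in V$, the flow $\hQ(u',v')$
is $Q(u,v)$ minus the flows from $[u]$ to $[v]$ listed above.

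These numbers are non-negative. Indeed, $\alpha\sum_kb_k^\pm(v)\le\beta\pi_v$ and
$\beta\le1/32$, so $\hQ(v\rs,v\rs)>0$. For $u\ne v$ the listed flows total at most
$\beta WQ(u,v)=Q(u,v)/16$. For $u=v$ they total at most
$(\frac14+2\beta)\pi_v<\frac12\pi_v\le Q(v,v)$.

The flows are balanced at $v^k$ because $f_k$ is an $S_k$-flow, and at $v\rs$ because
$\sum_kb_k^+=\sum_kb_k^-$. They are balanced on $[v]$ as a whole, and hence at $v'$. The
spare copies retain every arc of $P$, each $v\rs$ communicates with $v'$, and every layer
state lies on a path between resting states. So $\hP$ is an irreducible lifting of $P$,
with $\hpi(v\rs)=\pi_v/4$.

\subsection{Mixing time and size: Proof of Theorem \ref{thm:lift}}

Theorem \ref{thm:lift} follows from the next two lemmas. In the first we prove a Poincar\'e
inequality for a power of $\hP$. This is a familiar approach to non-reversible chains; see
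\cite{Pau,Dub}.

\begin{lemma}
The lifting has $\cH=O(t_*)$ and $\tau(\ep)=O(t_*\log\frac1\ep)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:set} to the set $R$ of resting states, with $s=16W=1/\beta$. From
a layer state the walk reaches $R$ within $W+1$ steps. From a spare state it moves to $R$
with probability at least $\beta$, and otherwise to a spare state. Both statements also
hold for $\hP^*$. Since $(1-\beta)^s\le1/2$, condition (i) holds.

For condition (ii), let $(X_t)$ be the stationary walk and let $\nu$ be the joint
distribution of $(X_0,X_s)$. Each resting state has loop probability at least $1-8\beta$,
and $(1-8\beta)^s\ge c_0:=4^{-8}$. Put $\overline M=\frac1{2K}\sum_{k=1}^{2K}M_k$. For every
state $z$ and all nodes $x\ne y$,
\begin{equation}\label{eq:three}
\hP^s(z,R)\ge\frac{c_0}2,\qquad\nu(x\rs,x\rs)\ge\frac{c_0}4\pi_x,\qquad
\nu(x\rs,y\rs)\ge\frac{c_0}2\overline M(x,y).
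\end{equation}
For the first bound, reach $R$ and stay there. For the second, stay at $x\rs$ throughout.
For the third, stay at $x\rs$ for $i$ steps, where $0\le i<8W$, pass through layer $k$ to
$y\rs$ in at most $W+2$ steps, and stay there until time $s$. Inside layer $k$ the walk is
the random motion that defines $M_k$. So these events have probability at least
$c_0\alpha M_k(x,y)$ each. They are disjoint for different $(i,k)$, and $8W\alpha=1/(4K)$.

Let $g$ be a function on the states with $\hpi$-mean zero, and let $h=\hP^sg$. With norms
in $L^2(\hpi)$, and since $h(X_0)=\E[g(X_s)\mid X_0]$,
\[
\Delta:=\|g\|^2-\|h\|^2=\E\big(g(X_s)-h(X_0)\big)^2 .
\]
Let $\mu$ and $\sigma^2$ be the mean and variance of $x\mapsto g(x\rs)$ under $\pi$. We use
Lemma \ref{lem:exp}, then $\overline M(x,V)\le\pi_x$, and then the last two bounds in
\eqref{eq:three}:
\begin{align*}
\frac{\sigma^2}{2000K^2}&\le\sum_{x,y}\overline M(x,y)\big(g(x\rs)-g(y\rs)\big)^2\\
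&\le2\sum_x\pi_x\big(g(x\rs)-h(x\rs)\big)^2
+2\sum_{x\ne y}\overline M(x,y)\big(g(y\rs)-h(x\rs)\big)^2\le\frac{8\Delta}{c_0}.
\end{align*}
Since $h$ has mean zero, $\|h\|\le\|h-\mu\|$. So the first bound in \eqref{eq:three} gives
\[
\frac{c_0}2\|h\|^2\le\E\big[(h(X_0)-\mu)^2\,;\,X_s\in R\big]
\le2\Delta+2\,\E\big[(g(X_s)-\mu)^2\,;\,X_s\in R\big]=2\Delta+\frac{\sigma^2}2 .
\]
Hence $\|h\|^2\le CK^2\Delta$ for an absolute constant $C$. Equivalently,
\[
\|\hP^sg\|^2\le\Big(1+\frac1{CK^2}\Big)^{-1}\|g\|^2 .
\]
Now $\hP$ preserves means and does not increase norms. So there is
$t=O(sK^2\log(1/\pi_0))=O(t_*)$ such that $\|\hP^jg\|\le\frac{\pi_0}8\|g\|$ for all $j\ge t$
and all $g$ of mean zero. For $u,v\in R$, take $g=\bone_{\{v\}}/\hpi(v)-1$, which has norm at
most $\hpi(v)^{-1/2}$. Then
\[
\Big|\frac{\hP^j(u,v)}{\hpi(v)}-1\Big|=|(\hP^jg)(u)|
\le\frac{\pi_0}{8\sqrt{\hpi(u)\hpi(v)}}\le\frac12 .
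\]
So condition (ii) holds with $c=1/2$, and Lemma \ref{lem:set} gives both bounds.
\end{proof}

\begin{lemma}
The lifting has at most $32\log n+4$ copies of each node and size $O(|P|+n\log n)$.
\end{lemma}

\begin{proof}
Each node has $2K+2$ copies. There are at most $|P|$ transitions between spare states, and
$3n$ further transitions that involve no layer. Each layer has $n$ entrances and exits in
total, and at most $n+|P|/(2\log n)$ inner transitions by Lemma \ref{lem:flow}. Now sum over
the $2K=O(\log n)$ layers.
\end{proof}

\subsection{A useful claim}

It remains to choose the cuts. The strategy and its entropy analysis are those of
\cite{KKOV}. That paper treats perfect matchings and the uniform distribution, so we prove
the weighted fractional version that we need.

\begin{claim}\label{clm:game}
There are sets $S_1,\dots,S_K$ with $1\le K\le16\log n+1$ such that the matrix
$H=\sum_k(M_{S_k}+M_{S_k}^T)$ satisfies $H(B,B^c)\ge\frac3{64}\pi(B)$ whenever $\pi(B)\le1/2$.
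\end{claim}

\begin{proof}
Given $S_1,\dots,S_k$, let $N_j=M_{S_j}+M_{S_j}^T$ and $H_k=\sum_{j\le k}N_j$. Start with
$k=0$. As long as some set $S$ satisfies
\begin{equation}\label{eq:sparse}
\tfrac14\le\pi(S)\le\tfrac34\qquad\text{and}\qquad H_k(S,S^c)\le\tfrac1{16},
\end{equation}
choose such a set as $S_{k+1}$.

\emph{Step 1: this ends after at most $16\log n$ rounds.} Draw $Z_0$ from $\pi$. Given
$Z_{j-1}=x$, let $Z_j=y\ne x$ with probability $N_j(x,y)/(2\pi_x)$, and let $Z_j=x$
otherwise. Each $Z_j$ has distribution $\pi$, because $N_j$ is symmetric. Let $p_x$ be the
distribution of $Z_0$ given $Z_k=x$, and let $\Psi_k=\sum_x\pi_x\Ent(p_x)$, where $\Ent$ is
Shannon entropy. Then $0\le\Psi_k\le\log n$. It is enough to show that each round increases
$\Psi$ by at least $1/16$.

Let $S=S_{k+1}$. Step $j$ crosses the cut $(S,S^c)$, in either direction, with probability
$N_j(S,S^c)$. By \eqref{eq:sparse}, the probability that $Z_0$ and $Z_k$ lie on opposite
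sides is therefore
\begin{equation}\label{eq:opp}
\sum_{x\in S}\pi_xp_x(S^c)+\sum_{y\notin S}\pi_yp_y(S)\le\frac1{16}.
\end{equation}
The distribution of $Z_0$ given $Z_{k+1}=y$ is the convex combination
\[
\Big(1-\frac{N_{k+1}(V,y)}{\pi_y}\Big)p_y+\sum_x\frac{N_{k+1}(x,y)}{\pi_y}\cdot\frac{p_x+p_y}2 .
\]
By concavity of entropy,
\[
\Psi_{k+1}-\Psi_k\ge\sum_{x\in S,\,y\notin S}M_S(x,y)
\Big[2\Ent\Big(\frac{p_x+p_y}2\Big)-\Ent(p_x)-\Ent(p_y)\Big].
\]
The bracket is the sum of the relative entropies of $p_x$ and $p_y$ with respect to their
average. By Pinsker's inequality it is at least
$(p_x(S)-p_y(S))^2\ge1-2p_x(S^c)-2p_y(S)$. Now \eqref{eq:marg} and \eqref{eq:opp} give
$\Psi_{k+1}-\Psi_k\ge\pi(S)\pi(S^c)-\frac2{16}\ge\frac1{16}$.

\emph{Step 2: one more cut is enough.} Suppose that no set satisfies \eqref{eq:sparse}. Let
$U$, possibly empty, be maximal under inclusion subject to $\pi(U)\le3/4$ and
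$H_k(U,U^c)\le\pi(U)/16$. Then $\pi(U)<1/4$. Let $\pi(B)\le1/2$ and put $A=B\setminus U$. If
$A\ne\emptyset$, then $\pi(U\cup A)\le3/4$, and maximality gives
\[
\frac{\pi(U)+\pi(A)}{16}<H_k\big(U\cup A,(U\cup A)^c\big)\le H_k(U,U^c)+H_k(B,B^c).
\]
So $H_k(B,B^c)\ge\pi(A)/16$, which also holds when $A=\emptyset$. If $U=\emptyset$, we are
done with $K=k$. Otherwise take $S_{k+1}=U$ and $K=k+1$. By \eqref{eq:marg},
\[
N_{k+1}(B,B^c)\ge M_U(B\cap U,V)-M_U(V,A)\ge\tfrac34\pi(B\cap U)-\tfrac14\pi(A).
\]
Therefore $H(B,B^c)\ge H_k(B,B^c)+\frac1{16}N_{k+1}(B,B^c)\ge\frac3{64}\pi(B)$. In both cases
$K\ge1$, since some non-empty $B$ has $\pi(B)\le1/2$.
\end{proof}

\section{Conclusion}

Mixing in diameter time by pseudo-lifting requires neither geometry nor superlinear size.
Three copies of each node suffice on every graph, and two do not suffice in general. For
averaging, a chain of linear size can even mix exactly. For true liftings, logarithmically
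many copies of each node come within logarithmic factors of the conductance bound.

Our pseudo-liftings, like those of \cite{JSS}, are computed from a known graph and route all
traffic through one root, so they are sensitive to failures. Two questions also remain open
for true liftings. Does a constant number of copies of each node suffice in Theorem
\ref{thm:lift}? Can a lifting of nearly linear size match the optimal mixing time of
\cite{CLP} up to a constant factor?

\end{document}
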